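\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Measure complexity and M\"obius disjointness]{A direct proof of M\"obius disjointness for sub-polynomial measure complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Huang, Wang and Ye that a topological dynamical system is M\"obius disjoint when all its invariant measures have sub-polynomial measure complexity. Earlier proofs rest on a form of Chowla's conjecture. Ours quotes only three classical estimates: an upper bound sieve, the Hal\'asz--Montgomery inequality and the Vinogradov--Korobov bound. The averaged Chowla theorem, its major and minor arcs and the Matom\"aki--Radziwi\l{}\l{} theorem are all replaced by one mean square estimate, which is proved in full.
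\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the M\"obius function: $\mu(n)=(-1)^k$ when $n$ is squarefree with $k$ prime factors, and $\mu(n)=0$ when $n$ is not squarefree. By a topological dynamical system (t.d.s.) $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $(X,d)$. It is \emph{M\"obius disjoint} if
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^nx)=0\quad\text{for all }f\in C(X)\text{ and }x\in X.$$
Sarnak \cite{Sar} proposed the following; see \cite{FKL} for a survey.

\medskip
\noindent{\bf M\"obius Disjointness Conjecture:} {\em Every t.d.s.\ of zero topological entropy is M\"obius disjoint.}
\medskip

Building on an idea of Ferenczi \cite{Fer}, Huang, Wang and Ye \cite{HWY} verified the conjecture under a growth condition. Write $\mathcal M(X,T)$ for the set of invariant Borel probability measures, and put
$$\overline d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy).$$
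Given $\rho\in\mathcal M(X,T)$, let $S_n(d,\rho,\epsilon)$ be the least number of open $\overline d_n$-balls of radius $\epsilon$ whose union has measure greater than $1-\epsilon$. The measure complexity of $(X,T,\rho)$ is \emph{sub-polynomial} if
$$\liminf_{n\to\infty}n^{-\tau}S_n(d,\rho,\epsilon)=0\quad\text{for all }\epsilon,\tau>0.$$
Our aim is a simpler proof of their theorem.

\begin{thm}[\cite{HWY}]\label{main}
If $(X,T,\rho)$ has sub-polynomial measure complexity for every $\rho\in\mathcal M(X,T)$, then $(X,T)$ is M\"obius disjoint.
\end{thm}

As in \cite{HWY}, we obtain it from a version for a single orbit.

\medskip
\noindent{\bf Theorem 1.1'.} {\it Let $x\in X$ and $N_1<N_2<\cdots$ be such that $\frac1{N_i}\sum_{n=1}^{N_i}\delta_{T^nx}\to\rho$ in the weak$^*$ topology. If $(X,T,\rho)$ has sub-polynomial measure complexity, then for every $f\in C(X)$,
$$\lim_{i\to\infty}\frac1{N_i}\sum_{n=1}^{N_i}\mu(n)f(T^nx)=0.$$}

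\subsection{The mean square estimate}
For $K\ge2$ and $W\ge\max\{K,200\}$, set
\begin{equation}\label{param}
P=W^{2000},\qquad H=P^K,\qquad g=\mu1_{\mathcal S},\qquad g_N=g1_{(N,2N]},
\end{equation}
where $\mathcal S$ is the set of integers having a prime factor in $(P,H]$. All the arithmetic we need is in the next statement, whose implied constant is absolute.

\begin{prop}\label{key}
If $1\le q\le H^2$ and the real number $N$ is large enough in terms of $K$ and $W$, then
$$q\sum_{r\bmod q}\ \int_{|t|\le N/(qH)}\Big|\sum_{n\equiv r\,(q)}g_N(n)n^{-it}\Big|^2dt\ll\frac{N^2}{W}.$$
\end{prop}

\subsection{Relation with earlier work}
The proof in \cite{HWY} quotes the averaged Chowla estimate of Matom\"aki, Radziwi\l{}\l{} and Tao \cite[Proposition 5.1]{MRT}. That estimate comes from the circle method. The minor arcs are treated by an argument of K\'atai--Bourgain--Sarnak--Ziegler type, and the major arcs by a complex-valued extension of the Matom\"aki--Radziwi\l{}\l{} theorem \cite{MR}. By a remark in \cite[Section 3]{HWY}, Theorem \ref{main} also follows from the two-point Chowla conjecture, a much stronger statement, proved in the recent preprint \cite{OAI}. We use none of these results. Three things shorten the argument.

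\begin{enumerate}
\item There are no minor arcs. Proposition \ref{key} loses nothing as $q$ grows to $H^2$, and by Dirichlet's theorem every frequency is close enough to a fraction with such a denominator.
\item The set $\mathcal S$ involves one interval of primes and does not depend on $N$. So $g$ is $\mu$ times a periodic function. The set of typical factorizations in \cite{HWY,MR,MRT} involves a number of intervals that grows with $N$.
\item One large values inequality, Lemma \ref{large}, controls every exceptional set. Cancellation in $\mu$ is then needed only once, on a set of measure $(\log N)^{O(1)}$. We need neither cancellation in sums over primes nor Hal\'asz's theorem on multiplicative functions.
\end{enumerate}

In exchange we treat only $\mu$, and we let $N\to\infty$ with the other parameters fixed. This is all that Theorem \ref{main} requires.

Several ideas are borrowed. The passage from orbits to a short list of words, and the union bound over that list, are from \cite{HWY}. The scheme of Section \ref{sec-key} is that of \cite{MR}: Ramar\'e's identity on a chain of prime ranges, exceptional sets with slowly increasing exponents, amplification by powers of a prime polynomial, and the Hal\'asz--Montgomery inequality at the end. Soundararajan \cite{Sou} gives an exposition of it. Kanigowski, Lema\'nczyk and Radziwi\l{}\l{} \cite{KLR} and Klurman, Mangerel and Ter\"av\"ainen \cite{KMT} carried that scheme over to short arithmetic progressions, and their estimates are the closest relatives of Proposition \ref{key}. Lemma \ref{arc} is a variant of \cite[Theorem 2.3]{MRT}.

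\section{Some basic estimates}

We write $e(\alpha)=e^{2\pi i\alpha}$. Implied constants are absolute unless a subscript says otherwise, and $p$ is always a prime. The first three lemmas are the results we quote.

\begin{lem}[Upper bound sieve, {\cite[Theorem 3.6]{MV}}]\label{sieve}
If $2\le P'\le Q'\le\sqrt x$, then $O(x\log P'/\log Q')$ positive integers $n\le x$ have no prime factor in $(P',Q']$.
\end{lem}

\begin{lem}[Hal\'asz--Montgomery, {\cite[Lemma 2.6]{Sou}}]\label{HM}
If $V\ge2$ and $E\subset[-V,V]$ is measurable, then for any complex numbers $a(n)$,
$$\int_E\Big|\sum_{n\le M}a(n)n^{-it}\Big|^2dt\ll\big(M+|E|V^{1/2}\log V\big)\sum_{n\le M}|a(n)|^2.$$
\end{lem}

\begin{lem}[Vinogradov--Korobov]\label{VK}
If $\phi:\mathbb Z\to\mathbb C$ is periodic and $A>0$, then for $N\ge2$ and $|t|\le N$,
$$\sum_{N<n\le2N}\mu(n)\phi(n)n^{-it}\ll_{\phi,A}N(\log N)^{-A}.$$
\end{lem}

For a Dirichlet character $\phi$, even with $|t|\le N^2$, this is the standard consequence of Perron's formula and the Vinogradov--Korobov zero-free region \cite[\S9.5]{Mon}; see for example \cite[Section 2.1]{Men}. If $\phi$ is any function of period $s$, write $n=cm$ with $c=\gcd(n,s)$. Only $m$ coprime to $s$ contribute, and for these $\mu(n)=\mu(c)\mu(m)$ and $\phi(cm)$ is a linear combination of characters $\chi(m)$ modulo $s$. This gives the general case.

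We also use the mean value theorem in arithmetic progressions.

\begin{lem}\label{MVT}
If $a$ is supported in $[1,M]$, $q\ge1$ and $V>0$, then
$$q\sum_{r\bmod q}\int_{-V}^V\Big|\sum_{n\equiv r\,(q)}a(n)n^{-it}\Big|^2dt\ll(qV+M)\sum_n|a(n)|^2.$$
\end{lem}

\begin{proof}
The function $\big(\frac{\sin(t/2V)}{t/2V}\big)^2$ is $\gg1$ on $[-V,V]$. Its Fourier transform is $O(V)$ and vanishes outside $[-1/V,1/V]$. Inserting it and expanding the square, we bound the left side by $O(qV\sum|a(m)a(n)|)$, summed over $m\equiv n\pmod q$ with $|\log(m/n)|\le1/V$. Such pairs have $|m-n|\le M/V$, so each $n$ has at most $1+2M/(qV)$ partners $m$. Now use $2|a(m)a(n)|\le|a(m)|^2+|a(n)|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume Proposition \ref{key}. Theorem \ref{main} follows from Theorem 1.1', because every sequence of values of $N$ has a subsequence along which $\frac1N\sum_{n\le N}\delta_{T^nx}$ converges to an invariant measure.

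To prove Theorem 1.1', we first show that $G(\alpha)=\sum_ng_N(n)e(n\alpha)$ has little energy on any short arc. We then deduce that $\mu$ seldom correlates with any word from a short list.

\begin{lem}\label{arc}
In the notation \eqref{param}, if $N$ is large enough in terms of $K$ and $W$, then $\int_I|G|^2\ll N/W$ for every interval $I$ of length $H^{-4}$.
\end{lem}

\begin{proof}
By Dirichlet's theorem, there are integers $r$ and $1\le q\le H^2$ such that $I$ lies within distance $\delta=2/(qH^2)$ of $r/q$. We may assume $\delta N\ge1$. Put $a(n)=g_N(n)e(rn/q)$ and $A(t)=\sum_na(n)n^{-it}$. By duality there is $h\in L^2[-\delta,\delta]$ of norm one with
$$\Big(\int_I|G|^2\Big)^{1/2}\le\Big|\sum_na(n)u(n)\Big|,\qquad u(x)=\int_{-\delta}^{\delta}h(\beta)e(x\beta)\,d\beta.$$
Plancherel's theorem gives $\|u\|_2=1$ and $\|u'\|_2\le2\pi\delta$.

Fix $\kappa\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$, and let $v(s)=\kappa(s-\log N)u(e^s)$. Changing variables, we find $\|v\|_2^2\ll1/N$ and $\|v'\|_2^2\ll\delta^2N$. Hence
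$$v(s)=\int_{\mathbb R}\phi(t)e^{-ist}dt\quad\text{with}\quad\int_{\mathbb R}|\phi(t)|^2\big(1+(t/\delta N)^2\big)dt\ll\frac1N.$$
Since $u(n)=v(\log n)$ on the support of $a$, we have $\sum_na(n)u(n)=\int A\phi$. By Cauchy--Schwarz,
$$\int_I|G|^2\ll\frac1N\int_{\mathbb R}\frac{|A(t)|^2}{1+(t/\delta N)^2}\,dt.$$

Split $A(t)$ into residue classes modulo $q$. By Cauchy--Schwarz and Proposition \ref{key}, the range $|t|\le N/(qH)$ contributes $O(N/W)$. For $j\ge0$, on the range $2^j<qH|t|/N\le2^{j+1}$ the denominator is $\gg4^jH^2$, while $\int|A|^2\ll2^jN^2$ by Lemma \ref{MVT} with modulus $1$. These ranges together contribute $O(N/H^2)$, which is $O(N/W)$.
\end{proof}

\begin{lem}\label{words}
For every $\epsilon>0$ there is $\tau>0$ with the following property. If $L\in\mathbb N$ is large enough and $\mathcal W$ is a nonempty set of at most $L^\tau$ functions $w:\{0,\dots,L-1\}\to\{z\in\mathbb C:|z|\le1\}$, then
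$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\max_{w\in\mathcal W}\Big|\frac1L\sum_{\ell=0}^{L-1}\mu(n+\ell)w(\ell)\Big|\le\epsilon.$$
\end{lem}

\begin{proof}
Let $K\ge2$ and $\tau=1/(10^4K)$. Take $W=L^{1/(8000K)}$ in \eqref{param}, so that $L=H^4$. For $w\in\mathcal W$ put $\Phi(\alpha)=\frac1L\sum_\ell w(\ell)e(-\ell\alpha)$, and cut $[0,1]$ into $L$ intervals $I$ of equal length. As in Gallagher's proof of the large sieve,
$$\sum_I\max_I|\Phi|^2\le L\int_0^1|\Phi|^2+2\int_0^1|\Phi\Phi'|\le1+4\pi.$$
So Parseval's identity and Lemma \ref{arc} give, for large $N$,
\begin{equation}\label{oneword}
\sum_{n\in\mathbb Z}\Big|\frac1L\sum_{\ell=0}^{L-1}g_N(n+\ell)w(\ell)\Big|^2=\int_0^1|G\Phi|^2\ll\frac NW.
\end{equation}

By Lemma \ref{sieve}, $\mu$ and $g_N$ differ at $O(N/K+L)$ integers in $(N,2N+L]$. Replace $\mu$ by $g_N$, bound the maximum over $w$ by the $\ell^2$ norm over $w$, and apply Cauchy--Schwarz and \eqref{oneword}. This yields
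$$\frac1N\sum_{N<n\le2N}\max_{w\in\mathcal W}\Big|\frac1L\sum_{\ell=0}^{L-1}\mu(n+\ell)w(\ell)\Big|\ll\frac1K+\frac LN+\Big(\frac{L^\tau}{W}\Big)^{1/2}.$$
The right side is $O(1/K)$ once $L$, and then $N$, are large. Sum over dyadic intervals and choose $K$ to be a large multiple of $1+1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1']
Assume $|f|\le1$ and let $\epsilon>0$. By uniform continuity there is $C\ge1$ with $|f(y)-f(z)|\le\epsilon+Cd(y,z)$ for all $y,z\in X$. Let $\tau$ be given by Lemma \ref{words}. By hypothesis we can choose $L$ as large as that lemma requires, with $m=S_L(d,\rho,\epsilon/C)\le L^\tau$.

Take $\overline d_L$-balls of radius $\epsilon/C$, centred at $x_1,\dots,x_m$, whose union $U$ has $\rho(U)>1-\epsilon$. Let $\mathcal W$ consist of the words $\ell\mapsto f(T^\ell x_j)$, $1\le j\le m$. Whenever $T^nx\in U$, some $w\in\mathcal W$ satisfies
$$\frac1L\sum_{\ell=0}^{L-1}|f(T^{n+\ell}x)-w(\ell)|\le2\epsilon.$$
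Since $U$ is open, $T^nx\notin U$ for at most $\epsilon N_i$ integers $n\le N_i$ when $i$ is large. Therefore
\begin{align*}
\Big|\frac1{N_i}\sum_{n\le N_i}\mu(n)f(T^nx)\Big|
&\le\frac1{N_i}\sum_{n\le N_i}\Big|\frac1L\sum_{\ell=0}^{L-1}\mu(n+\ell)f(T^{n+\ell}x)\Big|+\frac{2L}{N_i}\\
&\le\frac1{N_i}\sum_{n\le N_i}\max_{w\in\mathcal W}\Big|\frac1L\sum_{\ell=0}^{L-1}\mu(n+\ell)w(\ell)\Big|+3\epsilon+\frac{2L}{N_i}.
\end{align*}
By Lemma \ref{words}, the upper limit as $i\to\infty$ is at most $4\epsilon$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec-key}

Fix $K$, $W$ and $q\le H^2$, and let $N$ be large. Give $\mathbb Z/q\mathbb Z$ its uniform probability measure. Multiplications by units act on $L^2(\mathbb Z/q\mathbb Z)$ as commuting unitary operators. So there is an orthonormal basis $\Psi$ of common eigenfunctions:
$$\psi(un)=\chi_\psi(u)\psi(n)\qquad(\psi\in\Psi,\ \gcd(u,q)=1).$$
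Let $\Omega=\Psi\times[-N/(qH),N/(qH)]$, with the product of counting measure and Lebesgue measure. For $E\subset\Omega$, write $|E|$ for its measure and $\|\cdot\|_E$ for the norm of $L^2(E)$.

For a finitely supported $a:\mathbb N\to\mathbb C$, put
$$\widehat a(\psi,t)=\sum_na(n)\psi(n)n^{-it},\qquad F=\widehat{g_N}.$$
By Parseval's identity in $\psi$, Proposition \ref{key} says that $\|F\|_\Omega\ll NW^{-1/2}$, and Lemma \ref{MVT} says that
\begin{equation}\label{mv}
\|\widehat a\|_\Omega^2\ll(N/H+M)\sum_n|a(n)|^2\quad\text{if $a$ is supported in }[1,M].
\end{equation}
If $\delta_n$ is the indicator of $\{n\}$, then $\sum_{n=1}^q|\widehat{\delta_n}|^2=q$ everywhere. Hence
\begin{equation}\label{meas}
|E|\le\max_{1\le n\le q}\|\widehat{\delta_n}\|_E^2.
\end{equation}
For a set $B$ of primes not dividing $q$, put $D_B(\psi,t)=\sum_{p\in B}\chi_\psi(p)p^{-it}$. Then $\widehat{1_B*a}=D_B\widehat a$, where $*$ is Dirichlet convolution.

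\subsection{Two lemmas}
The first lemma factors $F$ over a range of primes. Call a triple $(P',Q',R)$ \emph{admissible} if either
\begin{itemize}
\item[(a)] it equals $(P,H,W)$, or
\item[(b)] $R\ge W$, $P'\ge\max\{H^2,R\}$ and $Q'=(P')^R\le\sqrt N$.
\end{itemize}

\begin{lem}\label{factor}
For an admissible triple there is a set $Y\subset(P',Q']$ with $|Y|\le R\log Q'$ such that
$$\Big\|F-\sum_{y\in Y}D_y\widehat{b_y}\Big\|_\Omega\ll NR^{-1/2}.$$
Here $D_y=D_{B_y}$ for a set $B_y\subset(y/2,y]$ of primes not dividing $q$, and $b_y$ is supported in $[1,2N/y]$ with $|b_y|\le1$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes in $(P',Q']$, and let $\omega(n)$ count those dividing $n$. Put $g'=\mu$ in case (a) and $g'=g$ in case (b). In both cases $g(pm)=-g'(m)$ when $p\in\mathcal P$ and $p\nmid m$. Let $Y$ consist of the numbers $Q'e^{-i/R}$, $i=0,1,\dots$, that exceed $P'$, and set
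$$B_y=\{p\in\mathcal P:\ p\nmid q,\ ye^{-1/R}<p\le y\},\qquad b_y(m)=-\frac{g'(m)\,1_{N<my\le2N}}{1+\omega(m)}.$$
The function $h=\sum_y1_{B_y}*b_y$ is supported in $[1,2N]$. Also $|h|\le1$, since $1+\omega(n/p)\ge\omega(n)$ for $p\mid n$.

Discard the following integers $n\le2N$:
\begin{enumerate}
\item those in $(Ne^{-1/R},N]\cup(2Ne^{-1/R},2N]$;
\item those divisible by $p^2$ for some $p\in\mathcal P$;
\item in case (a), those divisible by some $p\in\mathcal P$ with $p\mid q$ (in case (b) there is no such $p$);
\item in case (b), those with $\omega(n)=0$.
\end{enumerate}
Each class has $O(N/R)$ elements. For (2) use $P'\ge R$. For (3) note that $q\le P^{2K}$ has at most $2K$ prime factors above $P$, and $K/P\le1/W$. For (4) use Lemma \ref{sieve}.

For any remaining $n$, each of the $\omega(n)$ primes $p\in\mathcal P$ dividing $n$ contributes exactly $g_N(n)/\omega(n)$ to $h(n)$. If $\omega(n)=0$, then we are in case (a) and $h(n)=g_N(n)=0$. So $h(n)=g_N(n)$ for all remaining $n$. Thus $\sum_n|g_N(n)-h(n)|^2\ll N/R$, and \eqref{mv} completes the proof.
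\end{proof}

The second lemma bounds the mass of $\widehat b$ on the set where a prime polynomial is large.

\begin{lem}\label{large}
Let $B\subset(y/2,y]$ be a set of primes not dividing $q$, let $V>0$, and put $E=\{|D_B|>y/V\}$. Let $b$ be supported in $[1,M]$ with $|b|\le1$. If $k\in\mathbb N$ and $My^k\ge N$, then
$$\|\widehat b\|_E\ll M(2kV)^k.$$
\end{lem}

\begin{proof}
We have $D_B^k\widehat b=\widehat c$, where $c=1_B*\dots*1_B*b$ is supported in $[1,x]$ with $x=My^k$. If $\omega(n)$ counts the primes in $B$ dividing $n$, then $|c(n)|^2\le\omega(n)^{2k}\le(2k)!\,3^{\omega(n)}$. Moreover
$$\sum_{n\le x}3^{\omega(n)}\le x\prod_{p\in B}\Big(1+\frac2p\Big)\ll x.$$
So \eqref{mv} gives $\|\widehat c\|_\Omega\ll(2k)^kx$. Finally, $|\widehat b|\le(V/y)^k|\widehat c|$ on $E$.
\end{proof}

\subsection{Proof of the proposition}
We apply Lemma \ref{factor} on longer and longer ranges of primes. Where all the $D_y$ of a range are small, so is $F$. Where one of them is large, Lemma \ref{large} supplies the mean value estimate needed for the next range.

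\medskip
\noindent{\bf Step 1: Choose the ranges.}
Put $P_1=P$ and $Q_1=H$. For $j\ge2$ put
$$P_j=Q_{j-1}^{W^j},\qquad Q_j=P_j^{W^j}.$$
For $j\ge0$ let $\gamma_j=2^{-j}/100$ and $\theta_j=3\sum_{0\le i<j}\gamma_i<0.06$. For $j\ge1$ we have $W^j\gamma_j\ge100^{j-1}$ and $\log Q_j\le W^j\log P_j$. Together with $P_1^{\gamma_1}=W^{10}$, these give
\begin{equation}\label{growth}
P_j^{\gamma_j}\ge W^{4j+5},\qquad P_{j+1}^{\gamma_j}\ge Q_j^2,\qquad\log P_{j+2}\le W^{4j+4}\log P_j\qquad(j\ge1).
\end{equation}

Define $J\ge1$ by $P_{J+1}\le N/q<P_{J+2}$. For $1\le j\le J$ the triple $(P_j,Q_j,W^j)$ is admissible. Let $Y_j$ be the set given by Lemma \ref{factor}. Since $\log P_j\le\gamma_j^{-1}P_j^{\gamma_j}\le W^jP_j^{\gamma_j}$, we get from \eqref{growth} that
\begin{equation}\label{boxes}
|Y_j|\le W^{3j}P_j^{\gamma_j}\le W^{-j}P_j^{\gamma_{j-1}}\le Q_j.
\end{equation}
Put $E_0=\Omega$ and
$$E_j=\{|D_y|>y^{1-\theta_j}\text{ for some }y\in Y_j\}\qquad(1\le j\le J).$$

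\medskip
\noindent{\bf Step 2: A mean value estimate on $E_j$.}
Suppose that either $j=0$ and $P\le z\le H$, or $1\le j\le J$ and $P_{j+1}\le z\le P_{j+2}$. We claim that every $b$ supported in $[1,2N/z]$ with $|b|\le1$ satisfies
\begin{equation}\label{restrict}
\|\widehat b\|_{E_j}\ll\frac Nz\,z^{\theta_j+2\gamma_j}.
\end{equation}
For $j=0$ this follows from \eqref{mv}. For $j\ge1$ and $y\in Y_j$, take $k=\lceil\log z/\log y\rceil$. Then $z\le y^k\le zQ_j$, and $2k\le W^{4j+5}\le y^{\gamma_j}$ by \eqref{growth}. By Lemma \ref{large} with $M=2N/z$ and $V=y^{\theta_j}$, the norm of $\widehat b$ on $\{|D_y|>y^{1-\theta_j}\}$ is
$$\ll\frac Nz\,(y^k)^{\theta_j+\gamma_j}\le\frac Nz\,z^{\theta_j+\gamma_j}Q_j.$$
There are at most $Q_j$ values of $y$, and $Q_j^2\le z^{\gamma_j}$ by \eqref{growth}. This proves \eqref{restrict}.

\medskip
\noindent{\bf Step 3: Bound $F$ outside $E_J$.}
Let $1\le j\le J$ and $y\in Y_j$. Outside $E_j$ we have $|D_y|\le y^{1-\theta_j}$. So \eqref{restrict}, applied on $E_{j-1}$ with $z=y$, gives
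$$\|D_y\widehat{b_y}\|_{E_{j-1}\setminus E_j}\ll Ny^{-\theta_j+\theta_{j-1}+2\gamma_{j-1}}=Ny^{-\gamma_{j-1}}\le NP_j^{-\gamma_{j-1}}.$$
By Lemma \ref{factor} and \eqref{boxes}, it follows that $\|F\|_{E_{j-1}\setminus E_j}\ll NW^{-j/2}$. These sets cover $\Omega\setminus E_J$, so
\begin{equation}\label{part1}
\|F\|_{\Omega\setminus E_J}\ll NW^{-1/2}.
\end{equation}

\medskip
\noindent{\bf Step 4: Bound $F$ on $E_J$.}
Apply \eqref{restrict} with $j=J$, $z=N/q$ and $b=\delta_n$ for $n\le q$. By \eqref{meas} we get $|E_J|\ll q^2N^{0.12}$, so $|E_J|\le N^{1/4}$ for large $N$.

Now use Lemma \ref{factor} once more, with the admissible triple $(N^{1/W^2},N^{1/W},W)$. From here on $Y$, $D_y$ and $b_y$ refer to this triple, so $|Y|\le\log N$. Put
$$E_*=\{|D_y|>y(\log N)^{-2}\text{ for some }y\in Y\}.$$
For $y\in Y$ we have $N/y\ge N^{0.99}\ge|E_J|N^{1/2}\log N$. Applying Lemma \ref{HM} for each $\psi$ therefore gives $\|\widehat{b_y}\|_{E_J}\ll_qN/y$. Hence
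\begin{equation}\label{part2}
\|F\|_{E_J\setminus E_*}\ll NW^{-1/2}+O_q(N/\log N).
\end{equation}

Finally, take $k=\lceil W^2\rceil$, so that $y^k\ge N$ for all $y\in Y$. Lemma \ref{large}, with $b=\delta_n$, $M=q$ and $V=(\log N)^2$, together with \eqref{meas}, gives $|E_*|\ll_{q,W}(\log N)^{4k+1}$. Each function $1_{\mathcal S}\psi$ is periodic and independent of $N$. So Lemma \ref{VK} gives $|F|\ll_{q,K,W}N(\log N)^{-2k-1}$ on all of $\Omega$, and
\begin{equation}\label{part3}
\|F\|_{E_*}\ll_{q,K,W}N(\log N)^{-1/2}.
\end{equation}

Adding \eqref{part1}, \eqref{part2} and \eqref{part3}, we obtain $\|F\|_\Omega\ll NW^{-1/2}$ for large $N$. There are finitely many $q\le H^2$, so the threshold for $N$ depends only on $K$ and $W$. This proves Proposition \ref{key}, and with it Theorems 1.1' and \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Fer} S. Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. 100 (1997), 189--207.

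\bibitem{FKL} S. Ferenczi, J. Ku\l{}aga-Przymus and M. Lema\'nczyk, \emph{Sarnak's conjecture -- what's new}, arXiv:1710.04039.

\bibitem{HWY} W. Huang, Z. Wang and X. Ye, \emph{Measure complexity and M\"obius disjointness}, Adv. Math. 347 (2019), 827--858; arXiv:1707.06345.

\bibitem{KLR} A. Kanigowski, M. Lema\'nczyk and M. Radziwi\l{}\l{}, \emph{Rigidity in dynamics and M\"obius disjointness}, Fund. Math. 255 (2021); arXiv:1905.13256.

\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, Proc. Lond. Math. Soc. 127 (2023); arXiv:1909.12280.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l{}\l{}, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l{}\l{} and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.

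\bibitem{Men} S. Menon, \emph{Improved bounds for multiplicative functions in almost all short intervals}, arXiv:2607.15574.

\bibitem{Mon} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series 84, Amer. Math. Soc., 1994.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{OAI} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, September 2026, github.com/openai/math.

\bibitem{Sar} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study.

\bibitem{Sou} K. Soundararajan, \emph{The Liouville function in short intervals (after Matom\"aki and Radziwi\l{}\l{})}, S\'eminaire Bourbaki, Exp. 1119 (2016); arXiv:1606.08021.

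\end{thebibliography}

\end{document}
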